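# A global Darboux theorem for Calabi–Yau categories and their moduli of objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozec, Calaque and Scherotzke proved that the moduli of objects of a deformed relative Calabi–Yau completion is a relative derived critical locus. We extend this to Calabi–Yau categories that are not given as completions, and we prove a converse. In dimension at least five, a connective Calabi–Yau category of finite type is a deformed completion if and only if one class in algebraic $L$-theory vanishes. In dimension three we characterize the homological epimorphic images of Ginzburg dg algebras in a similar way. No completeness or extra grading is assumed.

## 1. Introduction

The ground field $k$ has characteristic zero, and grading is homological. Dg categories have finitely many objects. A complex is *$j$-connective* if its homology vanishes in degrees below $j$, and *connective* means $0$-connective.

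### 1.1. Known results

Fix an integer $n$ and a dg category $R$ of finite type [TV], possibly empty. Let $G=\mathcal G_{n-1}(R)=T_R(R^\vee[n-2])$ be its Calabi–Yau completion [Ke].

An *$n$-Calabi–Yau category relative to $R$* is a dg category $B$ of finite type with a dg functor $G\to B$, injective on objects, and a relative Calabi–Yau structure [BD1] extending the canonical structure on $G$. For $R=\emptyset$ this is an $n$-Calabi–Yau category. By [BD2, BCS], the morphism
$$\mathbf{Perf}_B\to\mathbf{Perf}_G\simeq \mathbf T^*[3-n]\mathbf{Perf}_R$$
is Lagrangian.

The basic examples are the deformed relative completions $\mathcal G_n(A|R,c)$ of [Ke, Ye, BCS]. Here $R\to A$ is a functor to a category of finite type and $c\in HC^-_{n-2}(A)$. We write $c=\delta W$ if $c$ is the image of a potential $W\in HC_{n-3}(A)$. Let $\varphi:\mathbf{Perf}_A\to\mathbf{Perf}_R$ be restriction. The class $c$ gives a closed $1$-form on $\mathbf{Perf}_A$, and its graph defines the relative critical locus
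$$\mathbf{crit}(A|R,c)=\mathbf{Perf}_A\times_{\mathbf T^*[3-n]\mathbf{Perf}_A}\varphi^*\mathbf T^*[3-n]\mathbf{Perf}_R .$$
For $R=\emptyset$ this is a twisted shifted cotangent stack.

**Theorem** ([BCS, Theorems 6.17 and 6.18, Corollary 6.19 and the discussion preceding it]). *There is an equivalence $\mathbf{Perf}_{\mathcal G_n(A|R,c)}\simeq\mathbf{crit}(A|R,c)$ of Lagrangians in $\mathbf T^*[3-n]\mathbf{Perf}_R$.*

This theorem applies only once a category has been presented as a completion. The best general results giving such presentations are formal or graded:

* Van den Bergh [VdB] showed that connective *complete* Calabi–Yau dg algebras come from potentials. The graded three-dimensional case is due to Bocklandt [Bo].
* Keller and Liu [KL] extended Van den Bergh's theorem to the relative case, again for complete algebras.

Without completeness, Kinjo and Masuda [KM] found presentations for certain local Calabi–Yau varieties. Davison [Da] showed that presentations by potentials need not exist, because they force the structure to be exact. The Darboux theorems of derived symplectic geometry [BBJ, BBBJ, BG, JS] are local.

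### 1.2. New results

A functor $\Pi\to B$ that is bijective on objects is a *homological epimorphism* if $B\otimes^{\mathbb L}_\Pi B\to B$ is a quasi-isomorphism. Noncommutative Lagrangian fibrations are defined in Section 4, using relative differential forms.

**Theorem A.** *Let $n$ be any integer and let $B$ be $n$-Calabi–Yau relative to $R$. Let $R\to A\to B$ be a factorization, with $A$ of finite type and $A\to B$ bijective on objects. The following are equivalent.*

1. *$A\to B$ is a Lagrangian fibration.*
2. *For some $c$, it extends to a homological epimorphism $\mathcal G_n(A|R,c)\to B$ of Calabi–Yau categories relative to $R$.*

*In this case the Lagrangian $\mathbf{Perf}_B$ is an open substack of $\mathbf{crit}(A|R,c)$.*

The theorem of [BCS] is the case where this epimorphism is the identity, and we use it to deduce the last assertion.

Our main result produces $A$ and $c$ from $B$ alone. Let $B$ be connective, and let $\Lambda=H_0(B)\otimes H_0(B)^{op}$, with the involution exchanging the factors. The bimodule $P=\operatorname{cone}(B\otimes_R^{\mathbb L}B\to B)$ is self-dual. Its base change $P_\Lambda$ is a Poincaré complex, and so defines a class in the projective $L$-group:
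$$\sigma(B)\in L_n(\Lambda).$$
This class vanishes exactly when $P_\Lambda$ has a Lagrangian (Section 3). We call a $\Lambda$-module *free* if it is a finite sum of representable bimodules. A Lagrangian is *free* if it is equivalent to a bounded complex of free modules.

**Theorem B.** *Let $B$ be $n$-Calabi–Yau relative to $R$, with $R$ and $B$ connective.*

**(a)** *For $n\ge5$ the following are equivalent. All equivalences respect the relative Calabi–Yau structures.*

1. *$\sigma(B)=0$.*
2. *$B$ is quasi-isomorphic to some $\mathcal G_n(A|R,c)$ with $A$ connective and of finite type.*
3. *$B$ is Morita equivalent to some $\mathcal G_n(A|R,c)$ with $A$ of finite type.*

*In this case $\mathbf{Perf}_B\simeq\mathbf{crit}(A|R,c)$ as Lagrangians. If $B$ is also exact (§2.2), one can take $c=\delta W$.*

**(b)** *For $n=3$ the following are equivalent.*

1. *$B$ is exact and $P_\Lambda$ has a free Lagrangian.*
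2. *There are a finite quiver $\Gamma$ on the objects of $B$, a potential $W$, and a homological epimorphism $\mathcal G_3(R\langle\Gamma\rangle|R,\delta W)\to B$ of Calabi–Yau categories relative to $R$.*

*Here $R\langle\Gamma\rangle$ is obtained by freely adjoining $\Gamma$ to $R$ in degree $0$. In this case the epimorphism can be chosen surjective on $H_0$, and $\mathbf{Perf}_B$ is an open substack of the relative critical locus of $\operatorname{tr}W$.*

For $R=\emptyset$, the source in (b) is the uncompleted Ginzburg dg algebra of $(\Gamma,W)$. Every representation scheme of $H_0(B)$ is then open and closed in the critical locus of $\operatorname{tr}W$. One polynomial potential works for all dimension vectors.

Section 6 gives classes of examples with $\sigma=0$. It also gives exact examples with $\sigma\ne0$, so this obstruction is different from Davison's.

We do not prove Theorem B for $n=4$. For $n=3$ we do not claim that the epimorphism can be made a quasi-isomorphism.

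The plan of passing from a Witt class to a Lagrangian fibration comes from the local commutative argument of Bouaziz and Grojnowski [BG]. The cell attachments follow Wall [Wa1], and the use of noncommutative forms follows [VdB].

## 2. Chain-level preliminaries

### 2.1. Bar complexes

We regard a dg category as a dg algebra over the span of its identity morphisms. A *semi-free extension* is obtained by adjoining objects and then a well-ordered family of free generators, each with differential expressed in the earlier ones.

Given $R\to A\to B$, we always take $R$ semi-free and both functors semi-free extensions. The constructions below are natural and preserve quasi-isomorphisms, so we may change such models freely. Throughout, $A$ is of finite type and has the same objects as $B$. Koszul signs are suppressed.

For $B$-bimodules $X,Y$, put $X\boxtimes Y=(X\otimes_BY)/[B,-]$. Let $\tau$ be the flip, and put $\operatorname{Sym}(X)=(X\boxtimes X)^\tau$. For cofibrant perfect $X,Y$, a cycle of degree $n$ in $X\boxtimes Y$ is *nondegenerate* if the induced map $X^\vee[n]\to Y$ is a quasi-isomorphism.

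For a subcategory $E\subset B$, let $D(E)$ be the normalized bar complex spanned by the $b[a_1|\cdots|a_j]b'$ with $a_i\in E$ and $b,b'\in B$. It represents $B\otimes^{\mathbb L}_EB$. Put
$$D(E/E')=D(E)/D(E'),\qquad P=D(B/R),\qquad Q=\Omega^1_{B/A}[1].$$
Let $d:B\to Q$ be the universal $A$-linear derivation, of degree $1$. Define $\pi:D(B)\to Q$ by $b[a]b'\mapsto b\,da\,b'$, and by zero in the other bar lengths. The exact sequence
$$0\to\Omega^1_{B/A}\to B\otimes_AB\to B\to0$$
shows that $\pi$ induces a quasi-isomorphism $D(B/A)\to Q$. Categories of finite type are smooth, so $P$ and $Q$ are perfect.

Let $C(E,B)=D(E)\boxtimes B$ be the normalized Hochschild complex with coefficients in $B$. Its chains are written $a_0[a_1|\cdots|a_j]$. We have $C(A)\subset C(A,B)\subset C(B)$. We write $\partial$ for total differentials and $\delta$ for Connes' operator, and we put $\nabla=\partial+u\delta$ with $|u|=-2$.

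Deconcatenation gives the standard equivalence
$$\Delta:C(B)\to D(B)\boxtimes D(B),\qquad a_0[a_1|\cdots|a_j]\mapsto\sum_i a_0[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_j].$$

**Lemma 1.**

1. *The image of $\Delta\delta$ is fixed by $\tau$.*
2. *If $h\in C(E,B)$, then $\Delta\delta h\in D(E)\boxtimes D(B)+D(B)\boxtimes D(E)$. For $E=A$ we have $(1\otimes\pi)\Delta\delta h=\pm(1\otimes d)h$ in $D(A)\boxtimes Q$.*
3. *There is an operator $J$ with $\partial J+J\partial=\pm(1-\tau)\Delta$ and $J\delta=0$.*

*Proof.* The chain $\Delta\delta(a_0[a_1|\cdots|a_j])$ is the sum over all ways of cutting the cyclic word $(a_0,\dots,a_j)$ into an ordered pair of possibly empty arcs. This proves (1).

If $a_1,\dots,a_j\in E$, the arc not containing $a_0$ lies in $D(E)$. For $E=A$, the only term that can survive $1\otimes\pi$ is $[a_1|\cdots|a_j]\otimes[a_0]$. This proves (2).

For (3), let $J$ be the sum of those terms of $\Delta\delta$ in which $a_0$ lies in the first arc. Normalization gives $J\delta=0$. In $\partial J$, the internal differentials and the products of neighbouring letters cancel against $J\partial$. In each remaining term a letter is absorbed into the coefficient at a cut. For $i\ge1$, absorbing $a_i$ into a cut just before it cancels absorbing it into the same cut placed just after it. There remain the two sums in which $a_0$ is absorbed. These are $\Delta$ and $\tau\Delta$, with opposite signs. ∎

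### 2.2. Calabi–Yau structures as cycles

For $E=R$ or $A$, consider the subcomplex
$$N_E=C(E,B)+uC(B)[[u]]\ \subset\ (C(B)[[u]],\nabla).$$
By the universal property of the tensor category, an extension of $R\to B$ to $G$ is given by a cycle $\mu\in C(R,B)$ of degree $n-2$. The canonical Calabi–Yau class of $G$ maps to $\delta\mu$ [BCS, Theorem 5.9]. A relative structure is a null-homotopy of this class, that is, a chain $\omega\in C(B)[[u]]$ with $\nabla\omega=-\delta\mu$.

Thus the functor and its structure together are classified, up to homotopy, by the class of the cycle
$$z=\mu+u\omega=\sum_{i\geq0} z_iu^i\quad\text{in } H_{n-2}(N_R).$$
We call $B$ *exact* if $z$ vanishes in $HP_{n-2}(B)$. For $R=\emptyset$ this is the usual condition that $\omega$ comes from $HC_{n-1}(B)$.

**Lemma 2.** *Let $c=\sum c_iu^i\in C(A)[[u]]$ be a cycle of degree $n-2$, and let $\Pi=\mathcal G_n(A|R,c)$.*

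1. *Up to homotopy, extensions of $A\to B$ to $\Pi$ are given by chains $h\in C(A,B)_{n-1}$ with $c_0-\partial h\in C(R,B)$.*
2. *The extension given by $h$ carries the canonical structure of $G\to\Pi$ to $z=c-\nabla h$.*
3. *It is a homological epimorphism if and only if $(1\otimes d)h\in D(A/R)\boxtimes Q$ is nondegenerate.*

*Proof.* By [BCS, §5.2], $\Pi$ is the homotopy pushout
$$(G\amalg_RA)\amalg_{\mathcal G_{n-1}(A)}A,$$
where $\mathcal G_{n-1}(A)\to A$ is classified by $c_0$. A functor from $\Pi$ to $B$ under $A$ is therefore a cycle $\mu\in C(R,B)$ together with a homotopy $c_0-\mu=\partial h$ in $C(A,B)$. This is (1).

The canonical null-homotopy of $\delta\mu$ is a composite. It first passes from $\delta\mu$ to $\delta c_0$ along $\delta h$, and then uses the null-homotopy of $\delta c_0$ supplied by $c$. Hence $\omega=\sum_{i\ge1}c_iu^{i-1}-\delta h$, which gives (2).

The pushout is obtained from $A$ by freely adjoining the bimodule
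$$V=\operatorname{cone}(A\otimes^{\mathbb L}_RA\to A)^\vee[n-1],\tag{2.1}$$
with differential twisted by $c_0$. On these generators, the functor to $B$ is the map $V\to B$ adjoint to $h$. After base change to $B$ we have $D(\Pi/A)\simeq D(A/R)^\vee[n]$. The map $D(\Pi/A)\to D(B/A)\simeq Q$ applies $d$ to the images of the generators, so it is adjoint to $\pm(1\otimes d)h$. Its cone is $\operatorname{cone}(B\otimes^{\mathbb L}_\Pi B\to B)$. This proves (3). ∎

## 3. The Poincaré complex

Let $\theta=\theta(z)\in\operatorname{Sym}(P)_n$ be the image of $\frac12(1+\tau)\Delta z_1$. By Lemma 1(2), $\Delta\delta C(R,B)$ maps to zero in $P\boxtimes P$. Hence $z\mapsto\theta(z)$ is a chain map on $N_R$, and the class of $\theta$ depends only on the class of $z$.

**Lemma 3.** *The cycle $\theta$ is nondegenerate.*

*Proof.* Since $\partial z_1=-\delta\mu$, Lemma 1(3) shows that $\theta$ is homologous to the image of $\Delta z_1$ in $P\boxtimes P$.

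Choose models $R\subset G\subset B$, with $\mu\in C(R,G)$ the coevaluation cycle. Let $t$ and $t'$ be the images of $\Delta z_1$ and $\Delta\delta\mu$ in $D(B)\boxtimes P$. Then $\partial t=-t'$ and $t'\in D(R)\boxtimes D(G/R)$.

Put $Y=\operatorname{cone}(D(G/R)\to P)\simeq D(B/G)$. The pair $(t,t')$ is a cycle in $D(B)\boxtimes P+D(R)\boxtimes Y$. It therefore induces a morphism of cofibre sequences
$$\begin{array}{ccccc}
P^\vee[n]&\to&D(B)^\vee[n]&\to&D(R)^\vee[n]\\
\downarrow&&\downarrow&&\downarrow\\
P&\to&Y&\to&D(G/R)[1].
\end{array}$$
The middle map is invertible by the relative Calabi–Yau condition. By Lemma 1(2) for $R\subset G$, the right map is induced by $\pm(1\otimes d)\mu$. It is thus the canonical identification of $\Omega^1_{G/R}$ with the bimodule induced from $R^\vee[n-2]$, up to shift and base change. So the left map is invertible. ∎

We now recall Lagrangians, over either $B^e$ or $\Lambda$. Let $(P,\theta)$ be any Poincaré complex, meaning a cofibrant perfect module with a nondegenerate symmetric cycle of degree $n$. Let $\pi:P\to Q$ be a surjection onto a cofibrant perfect module, with kernel $M$. Suppose that $\eta\in\operatorname{Sym}(Q)_{n+1}$ satisfies $\partial\eta=(\pi\otimes\pi)\theta$. Lift $\eta$ to $\xi\in\operatorname{Sym}(P)$ and put
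$$\kappa(\eta)=(1\otimes\pi)(\theta-\partial\xi)\in M\boxtimes Q .$$
The class of this cycle does not depend on $\xi$. We say that $\eta$ makes $M\to P$ a *Lagrangian* if $\kappa(\eta)$ is nondegenerate. The existence of such an $\eta$ depends only on $[\theta]$ and on the morphism $M\to P$ in the derived category.

Since $2$ is invertible, a Lagrangian is the same as a Poincaré pair $P\to Q$ in Ranicki's sense. The group $L_n(\Lambda)$ is the cobordism group of Poincaré complexes, and a class is zero exactly when a Lagrangian exists [Ra1, §1].

For connective $B$, write $X_\Lambda$ for the derived base change of a bimodule $X$ to $\Lambda$. We define
$$\sigma(B)=[P_\Lambda,\theta]\in L_n(\Lambda).$$

## 4. Lagrangian fibrations and Theorem A

We return to $Q=\Omega^1_{B/A}[1]$. The relative Karoubi–de Rham complex is
$$\bigoplus_j DR^j=T_B(Q)/[T_B(Q),T_B(Q)],$$
where $j$ is the tensor degree. It has the de Rham differential $d$, of degree $1$, and the internal differential $\partial$. We identify $DR^2$ with $\operatorname{Sym}(Q)$ by $1+\tau$. Let $DR^2_{cl}$ be the kernel of $d:DR^2\to DR^3$, regarded as a complex under $\partial$.

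Put
$$K=C(B)((u))\big/\big(N_A+C(A)((u))\big).$$
For $\lambda=\sum\lambda_iu^i$, define
$$e(\lambda)=(\pi\otimes\pi)\Delta\delta\lambda_0 .$$
This map sends $a_0[a_1]$ to $da_0\,da_1$ and kills the other bar lengths. It therefore defines a map $e:K\to DR^2_{cl}$ of degree $1$, with $e\nabla=-\partial e$.

**Lemma 4.** *The map $e$ is surjective and has acyclic kernel.*

*Proof.* Consider the $A$-linear derivation of the graded algebra $B$ that counts generators of $B$ over $A$. By Cartan's formula it acts null-homotopically on $(DR^\bullet,d)$. It acts invertibly on $DR^j$ for $j\ge1$. Hence
$$d:DR^1/dDR^0\ \xrightarrow{\ \cong\ }\ DR^2_{cl}.\tag{4.1}$$
In particular $e$ is surjective.

Assign positive integer weights recursively to all generators of $B$, including those of $A$, so that the differential of $B$ strictly lowers total weight. The resulting filtrations of $K$ and $DR^2_{cl}$ are exhaustive and bounded below. Passing to associated graded complexes, we may assume that $A\subset B$ are path algebras of graded quivers with zero differential.

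Write $CC=C((u))/uC[[u]]$ for the cyclic complex. Give $a_0[a_1|\cdots|a_j]u^{-r}$ the length $j+2r$. There is an exact sequence
$$0\to C(A,B/A)\to CC(B)/CC(A)\to K\to0 .$$
The first term has homology only in length $0$, because $B/A$ is a projective $A$-bimodule.

The same holds for the second term. Indeed, in characteristic zero the reduced cyclic homology of a tensor algebra is concentrated in length $0$ [Lo, §3.1], and $A/[A,A]\to B/[B,B]$ is injective.

Since $K$ is zero in length $0$, its homology is concentrated in length $1$. With subscripts denoting length, this homology is
$$C_1(B)\big/\big(\partial C_2(B)+C_1(A,B)+\delta C_0(B)\big)\ \cong\ DR^1/dDR^0,$$
by $a_0[a_1]\mapsto a_0\,da_1$. On it, $e$ is the isomorphism (4.1). ∎

A *primitive modulo $A$* is an expression
$$z=a+\nabla\lambda,\qquad a\in C(A)((u)),\quad\lambda\in C(B)[u^{-1}],\tag{4.2}$$
for some representative $z$ of the given class in $H_{n-2}(N_R)$.

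A primitive exists whenever the periodic class of $z$ comes from $HP_{n-2}(A)$, because the positive powers of $u$ in $\lambda$ can be absorbed into the choice of representative. If $B$ is exact, one can take $a=0$. Equation (4.2) gives $z_1=a_1+\delta\lambda_0$. So the restriction of $\theta$ to the fibres is the closed relative $2$-form
$$(\pi\otimes\pi)\theta=e(\lambda).$$

**Definition.** The functor $A\to B$ is a *Lagrangian fibration* if there are a primitive (4.2) and a closed form $\eta\in DR^2_{cl}$ such that $\partial\eta=e(\lambda)$ and $\kappa(\eta)$ is nondegenerate.

**Proof of Theorem A.** The kernel $M$ of $\pi:P\to Q$ contains $D(A/R)$, and this inclusion is a quasi-isomorphism. If $z=c-\nabla h$ as in Lemma 2, then $z_1=c_1-\delta h$, and Lemma 1 gives
$$(\pi\otimes\pi)\theta(z)=0,\qquad(1\otimes\pi)\theta(z)=\pm(1\otimes d)h.\tag{4.3}$$

Assume (2). By Lemma 2 we may take $z=c-\nabla h$ with $(1\otimes d)h$ nondegenerate. By (4.3), the choices $a=c$, $\lambda=-h$ and $\eta=0$ prove (1).

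Assume (1). By (4.2), $\lambda$ is a cycle in $K$. Choose $\gamma$ with $e(\gamma)=\eta$. Then $\lambda+\nabla\gamma$ is a cycle in $\ker e$. By Lemma 4, we can correct $\gamma$ by an element of $\ker e$ so that $\lambda+\nabla\gamma=0$ in $K$.

Represent $\gamma$ by an element of $C(B)[u^{-1}]$. Then
$$\lambda+\nabla\gamma=w-h+u\,\delta\gamma_0$$
for some $w\in u^{-1}C(A)[u^{-1}]$ and $h\in C(A,B)$. Put $c=a+\nabla w$ and $z'=z-\nabla(u\,\delta\gamma_0)$. Equation (4.2) becomes
$$z'=c-\nabla h .$$
It follows that $c$ is a cycle with no negative powers of $u$. Also, $z'$ is homologous to $z$ in $N_R$. By Lemma 2, $h$ defines a structure-preserving functor $\Pi=\mathcal G_n(A|R,c)\to B$.

The chain $\xi=\Delta\delta\gamma_0$ is symmetric by Lemma 1(1). It lifts $e(\gamma)=\eta$, and $\theta(z')=\theta(z)-\partial\xi$. Applying (4.3) to $z'$ gives
$$\kappa(\eta)=\pm(1\otimes d)h .$$
By Lemma 2(3), $\Pi\to B$ is a homological epimorphism. This proves (2). If $a=0$, then $c=\nabla w$ vanishes in $HP(A)$, so it has the form $\delta W$.

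It remains to prove the statement on moduli. The category $\Pi$ is of finite type, being a finite homotopy colimit of such categories. For every commutative dg algebra $T$, the functor $\Pi\otimes T\to B\otimes T$ is a homological epimorphism. Restriction of modules along it is therefore fully faithful.

Hence $\mathbf{Perf}_B\to\mathbf{Perf}_\Pi$ is a monomorphism, and it is an equivalence on the tangent complexes $\mathbb R\mathrm{End}(-)[1]$. Both stacks are locally geometric and locally of finite presentation [TV]. The morphism is thus an étale monomorphism, that is, an open immersion.

The construction of [BD2] is natural in the category, so this immersion preserves the Lagrangian structures. Finally, $\mathbf{Perf}_\Pi\simeq\mathbf{crit}(A|R,c)$ by the theorem of [BCS]. ∎

## 5. Construction of fibrations and Theorem B

From now on $R$ and $B$ are connective, and we use models concentrated in non-negative degrees. Put $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$.

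### 5.1. Making a Lagrangian half-dimensional

**Lemma 5.** *Suppose that $P_\Lambda$ has a Lagrangian.*

1. *It has a Lagrangian $M\to P_\Lambda$ with $q$-connective cone, where $M$ is a bounded complex of finitely generated projective modules in degrees $\le p$. If the given Lagrangian is free, $M$ can be taken to consist of free modules.*
2. *If $n$ is odd, $M$ can be chosen so that, for every free $F$, the map $M\oplus(F\oplus F^\vee)[p]\to P_\Lambda$ that is zero on the second summand is also a Lagrangian.*

*Proof.* Represent the given Lagrangian by a bounded complex $L$ of finitely generated projective (or free) modules. Use $\kappa$ to identify its cone with $L^\vee[n]$. Up to homotopy equivalence, we may then assume that $P_\Lambda=L\oplus L^\vee[n]$ as a graded module, with $L$ a subcomplex.

Replace $\theta$ by $\theta-\partial\xi$. It now lies in
$$Z=(L\boxtimes P_\Lambda+P_\Lambda\boxtimes L)^\tau,$$
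and its image in $L\boxtimes L^\vee[n]$ is homologous to the coevaluation cycle $t$. The map $Z\to L\boxtimes L^\vee[n]$ is surjective. So, after changing $\theta$ by a boundary, its image equals $t$. Then
$$\theta=(1+\tau)t+s=(1+\tau)(t+s/2)\qquad\text{with }s\in\operatorname{Sym}(L).$$
The element $t+s/2\in L\boxtimes P_\Lambda$ is a graded section of $P_\Lambda\to L^\vee[n]$. In the splitting defined by this section, $\theta$ is exactly the hyperbolic form.

Put
$$M=(P_\Lambda)_{<n/2}\oplus L_{n/2},$$
omitting the last summand if $n$ is odd. This is a subcomplex, and its quotient lies in degrees $\ge q$. The hyperbolic form maps to zero in $\operatorname{Sym}(P_\Lambda/M)$ and induces an isomorphism $M^\vee[n]\cong P_\Lambda/M$. This proves (1), with $\eta=0$.

For (2), let $E$ be the cone of the identity of $F[p]$. Add the contractible hyperbolic complex $E\oplus E^\vee[n]$ to $P_\Lambda$, and make the same truncation. The added complex lies in degrees $p$ and $p+1$, and its term in degree $p$ is $F\oplus F^\vee$. ∎

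### 5.2. Realizing the Lagrangian by a functor

We use two standard facts about cell attachments.

* Adjoining a generator of degree $j$ to $A$ attaches one free cell of degree $j+1$ to $D(A)$. Adjoining an object attaches one of degree $0$.
* If the cone $B/A$ of $A\to B$ is $j$-connective, then $B$ has a model that is semi-free over $A$ on generators of degree $\ge j$. In particular, $D(B/A)$ is $(j+1)$-connective.

**Lemma 6.**

1. *If $H_0(A)\cong H_0(B)$ and $B/A$ is $j$-connective, then $d$ induces an isomorphism $H_j(B/A)\cong H_{j+1}D(B/A)$ of $\Lambda$-modules.*
2. *For $q\ge2$ there is a factorization $R\to A_0\to B$ such that $B/A_0$ is $(q-1)$-connective. Here $A_0$ is obtained from $R$ by adjoining the missing objects and finitely many generators of degrees $0,\dots,q-2$.*

*Proof.* Part (1) follows from the isomorphism $B\otimes_A(B/A)\cong\Omega^1_{B/A}$, $b\otimes b'\mapsto b\,db'$.

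For (2), note that $H_0(R)$ and $H_0(B)$ are finitely presented. Indeed, maps from a connective dg algebra of finite type to ordinary algebras commute with filtered colimits.

Adjoin finitely many generators of degree $0$ to make the functor surjective on $H_0$. This settles $q=2$. If $q\ge3$, adjoin finitely many generators of degree $1$ to make it bijective on $H_0$.

Suppose now that $B/A$ is $j$-connective, with $j\ge1$. The lowest homology $H_{j+1}D(B/A)$ of the perfect bimodule $D(B/A)$ is finitely generated. By (1), we can kill it by adjoining finitely many generators of degree $j$, without changing $H_0$. By (1) again, the new cone is $(j+1)$-connective. Repeat this for $j=1,\dots,q-2$. ∎

**Proposition 7.** *Suppose that $n\ge5$ and $\sigma(B)=0$, or that $n=3$ and $P_\Lambda$ has a free Lagrangian. Then there is a factorization $R\to A\to B$, with $A$ connective and of finite type, such that:*

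* *$B/A$ is $(q-1)$-connective;*
* *$D(A/R)_\Lambda\to P_\Lambda$ is a Lagrangian.*

*For $n=3$ one can take $A=R\langle\Gamma\rangle$.*

*Proof.* Take $M$ from Lemma 5 and $A_0$ from Lemma 6, and put $M_0=D(A_0/R)_\Lambda$. This is equivalent to a complex of free modules in degrees $0,\dots,q-1$. Quotients below denote cones.

Since $P_\Lambda/M$ is $q$-connective, the map $M_0\to P_\Lambda$ lifts to $f:M_0\to M$. Let $C_f$ be the cone of $f$. There is a triangle
$$C_f\to D(B/A_0)_\Lambda\to P_\Lambda/M\to C_f[1].\tag{5.1}$$
Its second and third terms are $q$-connective. So $C_f$ is $(q-1)$-connective, and $H_q(P_\Lambda/M)\to H_{q-1}(C_f)$ is onto. This last map factors through
$$\ker\big(H_{q-1}M\to H_{q-1}P_\Lambda\big).$$
As $C_f$ is perfect, finitely many classes in this kernel generate $H_{q-1}(C_f)$.

For each of these classes, adjoin to $A_0$ a closed generator of degree $q-2$ that maps to zero in $B$. This adds to $M_0$ a free summand in degree $q-1$ that maps to zero in $P_\Lambda$. Extend $f$ over it by the chosen classes. The cone $B/A_0$ remains $(q-1)$-connective.

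Now $C_f$ is $q$-connective, and it is represented by a bounded complex of finitely generated projectives in degrees $\le q$. Hence
$$C_f\simeq F[q]$$
for a finitely generated projective $\Lambda$-module $F$.

*Case $n\ge5$.* Here $q\ge3$, so $H_0(A_0)=H_0(B)$. Idempotents split in the derived category, so $F$ lifts to a retract $\widetilde F$ of a finite free $A_0$-bimodule. By Lemma 6(1), the first map of (5.1) comes from a map $\widetilde F[q-1]\to B/A_0$. Equivalently, it comes from a map $\widetilde F[q-2]\to A_0$ together with a null-homotopy in $B$.

Define $A$ as the homotopy pushout
$$A_0\amalg_{T_{A_0}(\widetilde F[q-2])}A_0$$
along this map and the zero map. It is connective. It is of finite type because $T_{A_0}(\widetilde F[q-2])$ is a retract of a finite semi-free extension of $A_0$.

The null-homotopy defines $A\to B$, and $B/A$ is $(q-1)$-connective. By construction, $D(A/A_0)_\Lambda\to D(B/A_0)_\Lambda$ is the first map of (5.1). Thus $D(B/A)_\Lambda\simeq P_\Lambda/M$ under $P_\Lambda$, and so $D(A/R)_\Lambda\simeq M$ over $P_\Lambda$.

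*Case $n=3$.* Here $p=1$, $q=2$, and $A_0$ has the form $R\langle\Gamma_0\rangle$. Since $M$ and $M_0$ are free complexes, $F$ becomes free after adding a free module. Adjoin further arrows mapping to zero in $B$, and extend $f$ by zero, to make $F$ free.

The map $M\to F[2]$ is zero, because $M$ is a projective complex in degrees $\le1$. Hence $M_0\simeq M\oplus F[1]$, with $f$ the projection. Adjoin one more arrow mapping to zero for each representable summand of $F^\vee$, and call the result $A$. Then
$$D(A/R)_\Lambda\simeq M\oplus(F\oplus F^\vee)[1],$$
which is a Lagrangian by Lemma 5(2). ∎

### 5.3. Proof of Theorem B

Assume condition (1) of (a) or (b), and take $A$ from Proposition 7. Choose $B$ semi-free over $A$ on generators of degree $\ge q-1$. Then $Q$ is semi-free on generators of degree $\ge q$. We show that $A\to B$ is a Lagrangian fibration.

*Step 1: a primitive exists.* If $B$ is exact, take $a=0$ in (4.2). If $n\ge5$, the functor $A\to B$ is bijective on $H_0$ and surjective on $H_1$. By Goodwillie's theorem [Go], such a map of connective dg algebras in characteristic zero induces an isomorphism on $HP$. So a primitive exists in both cases. Fix one, together with the corresponding cycle $\theta$.

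*Step 2: the Lagrangian structure lifts from $\Lambda$.* By Proposition 7, there is a null-homotopy $\eta_\Lambda\in\operatorname{Sym}(Q_\Lambda)_{n+1}$ of the image of $\theta$ with $\kappa(\eta_\Lambda)$ nondegenerate.

The kernel of the surjection $\operatorname{Sym}(Q)\to\operatorname{Sym}(Q_\Lambda)$ is $(2q+1)$-connective. To see this, filter $Q\boxtimes Q$ by pairs of generators. The subquotients are summands of $B\otimes B$ shifted by at least $2q$. The kernel of $B\otimes B\to H_0B\otimes H_0B$ is $1$-connective, and taking $\tau$-invariants is exact.

Lift $\eta_\Lambda$ to $\eta\in\operatorname{Sym}(Q)$. Then $e(\lambda)-\partial\eta$ is a cycle of degree $n\le2q$ in that kernel, so it is a boundary there. After correcting $\eta$ we have $\partial\eta=e(\lambda)$.

A perfect bimodule whose base change to $\Lambda$ vanishes is zero, as one sees from its lowest homology. Hence $\kappa(\eta)$ is nondegenerate.

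*Step 3: $\eta$ is closed.* The form $d\eta\in DR^3$ has degree $n+2$, whereas $DR^3$ is concentrated in degrees $\ge3q$. For $n=3$ and for all $n\ge5$,
$$n+2<3\lceil n/2\rceil .$$
So $d\eta=0$. This inequality fails for $n=4$.

*Step 4: conclusion.* Theorem A gives a structure-preserving homological epimorphism $\Pi=\mathcal G_n(A|R,c)\to B$. Its proof gives $c=\delta W$ when $a=0$. The epimorphism is surjective on $H_0$, because $A\to B$ is. This proves (1)⇒(2) in (b).

Let $n\ge5$. Then $H_0(A)=H_0(B)$, and the perfect $A$-bimodule $V$ of (2.1) satisfies $V_\Lambda[1]\simeq Q_\Lambda$. So $V$ is $(q-1)$-connective, with $q-1\ge2$. Therefore $\Pi$ is connective and $H_0(\Pi)=H_0(A)=H_0(B)$.

Let $X$ be the cone of $\Pi\to B$. The epimorphism property gives $B\otimes^{\mathbb L}_\Pi X=0$. If $H_j(X)$ were the lowest nonzero homology of $X$, we would have
$$0=H_j(B\otimes_\Pi^{\mathbb L}X)=H_0(B)\otimes_{H_0(\Pi)}H_j(X)=H_j(X),$$
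a contradiction. Thus $\Pi\to B$ is a quasi-isomorphism. This proves (1)⇒(2) in (a), and (2)⇒(3) is clear.

*The converse implications.* Assume (3) in (a). Theorem A, applied to the identity of $\Pi=\mathcal G_n(A|R,c)$, gives a Lagrangian in the Poincaré complex of $\Pi$. The diagonal bimodule, the relative Hochschild class and the equivalence $\Delta$ are Morita invariant. So $(P,\theta)$ has a Lagrangian, and base change gives $\sigma(B)=0$.

Assume (2) in (b), and put $A=R\langle\Gamma\rangle$. By Lemma 2, the class of $z$ is represented by $\delta W-\nabla h$, so $B$ is exact. By Theorem A, $D(A/R)_\Lambda$ is a Lagrangian. It is free, with one generator for each arrow of $\Gamma$ and one for each object outside $R$.

The statements about $\mathbf{Perf}_B$ follow from Theorem A and the theorem of [BCS]. ∎

## 6. Examples

**Corollary 8.** *In Theorem B, let $n$ be odd. Suppose that $H_0(B)$ admits a non-negative grading with finite-dimensional degree zero part. This holds, for example, if $H_0(B)$ is finite-dimensional.*

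* *If $n\ge5$, then $B$ is a deformed relative Calabi–Yau completion.*
* *If $n=3$ and $K_0(\Lambda)$ is generated by free modules, then the conditions of Theorem B(b) hold.*

The grading need not lift to $B$ or be compatible with its Calabi–Yau structure.

*Proof.* When $2$ is invertible, $L$-groups are unchanged by polynomial extension [Ka] and by quotients by nilpotent ideals [Wa2]. The grading gives a polynomial homotopy from the identity of $\Lambda$ to the projection onto $\Lambda_0$. Hence $L_n(\Lambda)=L_n(\Lambda_0/\operatorname{rad}\Lambda_0)$. Odd projective $L$-groups of semisimple rings vanish [Ra2], so $\sigma(B)=0$.

Periodic cyclic homology has the same two invariance properties, and $HP(B)=HP(H_0B)$ [Go]. So $HP_{\mathrm{odd}}(B)=0$, and $B$ is exact. Under the hypothesis on $K_0$, every perfect complex over $\Lambda$ is equivalent to a bounded free one. ∎

Now take $R=\emptyset$. Let $X$ be a closed connected oriented $n$-manifold. The dg algebra $B=C_*(\Omega X;k)$ is connective and of finite type. It is $n$-Calabi–Yau, with class the image of $[X]$ under the inclusion of constant loops into the free loop space [BD1].

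**Corollary 9.** *The class $\sigma(B)$ is the image of the symmetric signature of $X$ under the diagonal map $k[\pi_1X]\to\Lambda$.*

*In particular, suppose that $n\ge5$ and $X\to B\pi_1X$ is null-bordant. Then $C_*(\Omega X;k)$ is a deformed Calabi–Yau completion, and the stack of perfect local systems on $X$ is a twisted shifted cotangent stack.*

*Proof.* Identify $B$-bimodules with local systems on $X\times X$. Then $P$ is induced from the constant system along the diagonal, and $P\boxtimes P\simeq C_*(X\times^h_{X\times X}X)$. The class $\theta$ is the image of $[X]$ under the diagonal of this fibre product. So $(P_\Lambda,\theta)$ is induced from the Poincaré complex of the universal cover of $X$. The class of that complex is the symmetric signature, which is a bordism invariant over $B\pi_1X$. Now apply Theorem B(a). ∎

**Proposition 10.** *Let $k\subset\mathbb R$ and $n\ge3$. The algebra $B=k[x_1^{\pm1},\dots,x_n^{\pm1}]$ has an exact $n$-Calabi–Yau structure with $\sigma(B)\ne0$. With this structure, it receives no structure-preserving homological epimorphism from a deformed Calabi–Yau completion of a category of finite type.*

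*Proof.* Start with the structure given by the torus $X=T^n$. Write $\Lambda=k[x_i^{\pm1},y_i^{\pm1}]$, with the involution exchanging $x_i$ and $y_i$. The diagonal map sends the $i$-th generator of $\mathbb Z^n$ to $x_i/y_i$.

The homomorphism $\Lambda\to\mathbb R[\mathbb Z^n]$ given by $x_i\mapsto t_i$ and $y_i\mapsto t_i^{-1}$ respects the involutions. By Corollary 9, it sends $\sigma(B)$ to the symmetric signature of a map $T^n\to B\mathbb Z^n$ of degree $2^n$. The higher signature of this map for the top cohomology class is $2^n$. Higher signatures for $\mathbb Z^n$ factor through $L_n(\mathbb R[\mathbb Z^n])$ [Lu, Ra1]. Hence $\sigma(B)\ne0$.

By the Hochschild–Kostant–Rosenberg theorem, the underlying Hochschild class is a volume form. It is therefore a scalar multiple of
$$x^m\,d\log x_1\wedge\dots\wedge d\log x_n$$
for some $m\in\mathbb Z^n$. Multiplication by a monomial is an automorphism of $P$ that multiplies $\theta$ by the square of that monomial. So we can arrange $m\ne0$ without changing the isomorphism class of $(P,\theta)$.

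For $m\neq0$ the volume form is de Rham exact, hence in the image of Connes' operator. It thus underlies an exact Calabi–Yau structure with the same nonzero $\sigma$. The last assertion follows from Theorem A, since a Lagrangian fibration would give a Lagrangian in $P$. ∎
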